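\documentclass{amsart}
\usepackage{amssymb,enumerate}
\title{Obstructions for generalized Tambara-Yamagami categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{conv*}{Convention}
\newtheorem{exmp}[lem]{Example}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fx}{\mathbb{F}^\times}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Vect}{Vec}

\begin{document}

\begin{abstract}
  A nilpotent fusion rule of simple current index $2$ comes from a group
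  homomorphism $S\to G$ with finite kernel $A$. Over any field, we show
  that its associators are governed by a pairing on $A$, one equation
  involving the Evens norm of the extension class of $S$, and a torsor
  over $H^3(G,\Fx)$. Over algebraically closed fields of characteristic
  $0$ we treat finite rules of every index when $\abs A$ is odd, proving
  a vanishing statement expected by Etingof and Galindo. We show that
  this statement fails for $A=\Z_2^7$, where even the degree $3$
  obstruction is nonzero.
\end{abstract}

\maketitle

\section*{Introduction}

Given a fusion rule, one wants to know whether it carries a fusion
category, and how many. For a group $G$ the answer is read off from
$H^3(G,\Fx)$. Liptrap \cite{L} studied the next case, the nilpotent rules
of simple current index $2$, which include those of Tambara and Yamagami
\cite{TY}. Each comes from a homomorphism $S\to G$ with finite kernel
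$A$, and the main theorem of \cite{L} reduces its pentagon equations to a
smaller system, whose solutions are called \emph{\"uberderivations}.
Vainerman and Vallin \cite{VV} gave a second description for finite
rules over $\mathbb C$. Both descriptions leave cochain equations to be
solved rule by rule. The extension theory of Etingof, Nikshych, and
Ostrik \cite{ENO} places the difficulty in two obstruction classes $O_3$
and $O_4$, which then have to be evaluated.

We solve the equations in the full generality of \cite{L}, allowing any
field and infinite rules (Theorem~\ref{thm-two}). The only obstruction
is an \emph{Evens norm}, and the solutions with a given pairing on $A$
form a torsor over $H^3(G,\Fx)$. The method is to read an associator as
a $3$-cochain on the \emph{nerve} of the fusion rule. As examples, we
find the fields over which Moore-Read categories exist, and a rule of
rank $12$ with no fusion category over any field.

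We then remove the restriction on the index, for finite groups and
algebraically closed fields of characteristic $0$. When $\abs A$ is odd
we classify all graded extensions of $\Vect_A$ (Theorem~\ref{thm-odd},
Corollary~\ref{cor-index}). The main point is that $O_4$ vanishes for the
orthogonal group of $A\oplus\hat A$. Etingof and Galindo \cite{EG} proved
this for elementary abelian $A$, using Fiedorowicz and Priddy's work on
the homology of classical groups. They expected it to hold for all $A$ of
odd order and to have a proof independent of that work. We confirm both
expectations.

For even $\abs A$ and index above $2$ we give no classification, but we
show that the same answer cannot hold, because $O_3\neq0$ for $A=\Z_2^7$
(Theorem~\ref{thm-even}). The vanishing of $O_3$ for all pointed modular
categories had been expected on physical grounds; see \cite{BCH} and
\cite[\S1]{LT}. It is known in odd order \cite{CGPW}, as is its analogue
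for time reversal \cite{Or}.

Related families of categories are treated by Jordan and Larson
\cite{JL} and by Galindo, Lentner, and M\"oller \cite{GLM}.

\section{The fusion rule of a homomorphism}

\begin{conv*}
  The ground field is $\F$. As in \cite{L}, simple objects of a fusion
  category have endomorphism ring $\F$, and there may be infinitely many
  of them. Cochains are normalized, and groups act trivially on $\Fx$.
\end{conv*}

\begin{defn}
  Let $u\colon S\to G$ be a nonsurjective group homomorphism with finite
  kernel $A$ and image $G_0$, and put $M=G\setminus G_0$. Call $[G:G_0]$
  the \emph{index}. If it exceeds $2$, assume that $\abs A$ is a square.
  The fusion rule $L(u)$ has elements $S\sqcup M$. Those in $S$ are
  \emph{serfs} and those in $M$ are \emph{lords}. Serfs $s,t$ and lords
  $m,l$ multiply by
  \[
  s*t=st,\quad s*m=u(s)m,\quad m*s=mu(s),\quad
  m*l=\begin{cases}\sum_{u(s)=ml}s,& ml\in G_0,\\
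  \abs A^{1/2}\,ml,& ml\in M.\end{cases}
  \]
  Let $\deg\colon L(u)\to G$ be $u$ on $S$ and the inclusion on $M$.
\end{defn}

To see associativity, let $p\in\mathbb RS$ be the average of the elements
of $A$, and embed $\Z L(u)$ in $\mathbb RS\times\mathbb RG$ by
$s\mapsto((1-p)s,u(s))$ and $m\mapsto(0,\abs A^{1/2}m)$.

\begin{rem*}
  If $A\ne1$, the index is the simple current index. The rules $L(u)$ of
  index $2$ are the \emph{feudal} rules of \cite{L}, from which we take
  the words serf and lord. By \cite[Theorem~2]{L} they include every
  nilpotent rule of simple current index $2$. The rules of \cite{JL}
  have $S=A$ and $G$ of prime order.
\end{rem*}

\section{Nerves and fusion systems}

\begin{conv*}
  In this section and the next, $L=L(u)$ has index $2$.
\end{conv*}

Then $L$ is multiplicity-free, and
\begin{equation}\label{eq-adm}
  z\in x*y\iff \deg z=\deg x\,\deg y,\text{ and }z=xy\text{ if }x,y\in S.
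\end{equation}
We write $\bar x$ for the dual of $x$, which is its inverse in $S$ or in $G$.

\begin{defn}
  The \emph{nerve} $N$ of $L$ is the simplicial set whose $n$-simplices
  are the families $(x_{ij})_{0\le i\le j\le n}$ in $L$ such that
  $x_{ii}=1$ and every triangle $ijk$ is \emph{admissible}, meaning
  $x_{ik}\in x_{ij}*x_{jk}$. Taking degrees gives a map
  $\deg\colon N\to BG$.
\end{defn}

\begin{defn}\label{defn-fs}
  Let $f\colon N_3\to\F$ equal $1$ on degenerate simplices. Extend it by
  zero to inadmissible labelings of a tetrahedron, and write $f_{ijkl}$
  for its value on the face $ijkl$ of a labeled simplex. We call $f$ a
  \emph{fusion system} if the following hold.
  \begin{description}
  \item[Invertibility] For fixed $x_{01},x_{12},x_{23},x_{03}$, the
    \emph{recoupling matrix} of values of $f$, indexed by the admissible
    $x_{13}$ and $x_{02}$, is invertible.
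  \item[Pentagon] For any labels on the edges of a $4$-simplex other
    than $13$,
    \[ f_{0124}f_{0234}=\sum_{x_{13}\in L}f_{1234}f_{0134}f_{0123}. \]
  \item[Rigidity] Let $\sigma_r$ have $x_{01}=x_{23}=x_{03}=r$,
    $x_{12}=\bar r$, $x_{02}=x_{13}=1$. Then $f(\sigma_r)$ is nonzero
    and is the $(1,1)$ entry of the inverse of the recoupling matrix
    containing $f(\sigma_{\bar r})$.
  \end{description}
  The \emph{gauge class} of $f$ is
  $\{f\,\delta\xi\mid\xi\in C^2(N,\Fx)\}$.
\end{defn}

This restates Definitions~3.3 and~3.4 and Lemma~3.5 of \cite{L}, where
$f_{0123}$ is written $f^{x_{01}x_{12}x_{23}}_{x_{02}x_{03}x_{13}}$.

\begin{theorem}[Yamagami \cite{Y}; see {\cite[Theorem~3]{L}}]
  Equivalence classes of fusion categories on $L$ correspond bijectively
  to $\Aut(L)$-orbits of gauge classes of fusion systems.
\end{theorem}

\section{Index two}

\begin{conv*}
  There are no fusion systems on $L$ unless $A$ is abelian
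  \cite[Corollary~4.10]{L}, so we assume that it is. Then $G_0$ acts on
  $A$ by conjugation, and the extension $S$ has a class
  $e\in H^2(G_0,A)$.
\end{conv*}

\begin{defn}
  A \emph{pairing} is a family $\chi$ of bicharacters
  $\chi_m\colon A\times A\to\Fx$, for $m\in M$, such that
  \[
  \chi_{gmh}(ga,b)=\chi_m(a,hb),\qquad\chi_{m^{-1}}(b,a)=\chi_m(a,b)
  \qquad(g,h\in G_0).
  \]
  It is \emph{nondegenerate} if $a\mapsto\chi_m(a,-)$ is injective.
\end{defn}

A single $\chi_m$ determines the family, so there are finitely many
pairings. If one is nondegenerate, then $\abs A\neq0$ in $\F$.

\begin{defn}\label{defn-norm}
  Write $\Z G\otimes_{\Z G_0}A=A_+\oplus A_-$, the summands belonging to
  the cosets $G_0$ and $M$. Let $T=A_+\otimes A_-$, where $g\in G$ sends
  $x\otimes y$ to $gx\otimes gy$ if $g\in G_0$ and to $gy\otimes gx$ if
  $g\in M$. We identify pairings with elements of $\Hom_G(T,\Fx)$ by
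  \[
  \chi\big((g\otimes a)\otimes(g'\otimes b)\big)=\chi_{g^{-1}g'}(a,b).
  \]
  Let $C_+$ and $C_-$ be the homogeneous bar complexes on the sets $G_0$
  and $M$. Then $C_+\otimes C_-$ is a resolution of $\Z$ by $G$-modules,
  with $M$ exchanging the factors with the Koszul sign. A homogeneous
  cocycle for $e$ extends to a $G$-equivariant pair of $2$-cocycles
  $e_\pm$ on $C_\pm$ with values in $A_\pm$. The \emph{Evens norm}
  $\Nm(e)\in H^4(G,T)$ is the pullback of $e_+\otimes e_-$ to a free
  resolution \cite[Chapter~6]{Ev}.
\end{defn}

\begin{defn}
  Let $\eps\colon G\to\{0,1\}$ be the indicator function of $M$, and let
  $\eps^4(g,h,k,l)=\eps(g)\eps(h)\eps(k)\eps(l)$. This integral cocycle
  is pulled back from the generator of $H^4(\Z_2,\Z)$, so twice its
  class is zero.
\end{defn}

\begin{theorem}\label{thm-two}
  Let $L=L(u)$ have index $2$, and let $\F$ be any field.
  \begin{enumerate}[\normalfont(i)]
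  \item For a fusion system $f$, let $\chi^f_m(a,b)$ be its value on the
    $3$-simplex with $(x_{01},x_{12},x_{23})=(a,m,b)$. Then $\chi^f$ is
    a nondegenerate pairing, and it depends only on the gauge class of $f$.
  \item A nondegenerate pairing $\chi$ arises in this way if and only if
    \begin{equation}\label{eq-main}
      \chi_*\Nm(e)=\big[\abs A^{\eps^4}\big]\quad\text{in }H^4(G,\Fx).
    \end{equation}
  \item In that case $H^3(G,\Fx)$ acts freely and transitively on the
    gauge classes with pairing $\chi$, by $f\mapsto f\cdot\deg^*\nu$.
  \end{enumerate}
\end{theorem}

By \cite[Theorem~4]{L}, this also classifies \"uberderivations on $S$
over $\F^M$ up to gauge equivalence.

\begin{cor}\label{cor-split}
  If $\abs A$ is odd, a nondegenerate pairing $\chi$ is realized if and
  only if $[\abs A^{\eps^4}]=1$ in $H^4(G,\Fx)$ and
  $\chi_*(e_+\cup e_-)=1$ in $H^4(G_0,\Fx)$.
\end{cor}

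\begin{proof}
  The left side of \eqref{eq-main} has odd order and the right side has
  order at most $2$, so they agree only if both are trivial. Restriction
  to $G_0$ is injective on classes of odd order, and it sends $\Nm(e)$
  to $e_+\cup e_-$.
\end{proof}

\begin{rem*}
  A cup product of this kind also governs Morita equivalence of pointed
  categories \cite{U}. Example~\ref{ex-none} shows that it is not enough
  when $\abs A$ is even.
\end{rem*}

\begin{exmp}[Tambara-Yamagami \cite{TY}]
  Let $S=A$ and $G=\Z_2$. Pairings are symmetric bicharacters, and
  $e=0$. Since $H^4(\Z_2,\Fx)=\Fx/(\Fx)^2$, equation \eqref{eq-main}
  says that $\abs A$ is a square in $\F$. The torsor is the choice of
  its square root.
\end{exmp}

\begin{exmp}\label{ex-MR}
  The fermionic Moore-Read rule is $L(u)$ for the doubling map
  $u\colon\Z_4\to\Z_4$. It carries a fusion category if and only if
  $\operatorname{char}\F\ne2$ and $-1$ is a fourth power in $\F$, and
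  there are then four gauge classes. In \cite[Example~4.7]{L} the field
  is assumed to have all square roots.
\end{exmp}

\begin{exmp}\label{ex-none}
  Let $S=\langle r,s\mid r^2,s^2,(rs)^4\rangle$ and $G=\Z_4\times\Z_2$,
  with $u(r)=(2,0)$ and $u(s)=(0,1)$. Then $L(u)$ has rank $12$ and
  carries no fusion category over any field. Over $\mathbb C$ it
  satisfies the necessary conditions of \cite[Corollary~4.10]{L}, and
  \eqref{eq-main} holds after restriction to $G_0$.
\end{exmp}

\begin{proof}[Proof of Examples~\ref{ex-MR} and~\ref{ex-none}]
  Here $A=T=\Z_2$. There is no nondegenerate pairing in characteristic
  $2$. Otherwise there is exactly one, and the left side of
  \eqref{eq-main} is $(-1)^{\Nm(e)}$. The norm on mod $2$ cohomology is
  multiplicative, and it sends a real character to the second
  Stiefel-Whitney class of the induced representation \cite{Ev,FM}. Let
  $x$ and $y$ generate $H^1(\Z_4,\Z_2)$ and $H^2(\Z_4,\Z_2)$.

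  In Example~\ref{ex-MR}, $e=a^2$ for the nontrivial character $a$ of
  $G_0$, and $\Nm(a)=y$. Thus $(-1)^{\Nm(e)}$ is the class of $-1$ in
  $H^4(\Z_4,\Fx)=\Fx/(\Fx)^4$. The class of $\eps^4$ is zero, being the
  square of twice a generator of $H^2(\Z_4,\Z)$. Finally
  $H^3(\Z_4,\Fx)$ is the group of fourth roots of unity in $\F$.

  In Example~\ref{ex-none}, $e=ab$ for the basis $a,b$ dual to
  $u(r),u(s)$. Extend $b$ to $G$ as the second coordinate. Then
  $\Nm(e)=y\,b(b+x)$, which is nonzero on the class of
  $(S^3/\Z_4)\times S^1$ in $H_4(G,\Z)$. The torsion class $[\eps^4]$
  vanishes on $H_4(G,\Z)$, so \eqref{eq-main} fails. On $G_0$ the norm
  restricts to $a^2b^2$, which lifts to an integral class and so becomes
  trivial in $H^4(G_0,\mathbb C^\times)$.
\end{proof}

\section{Arbitrary index}\label{sec-index}

\begin{conv*}
  Here and in Sections~\ref{sec-odd} and~\ref{sec-even}, $\F$ is
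  algebraically closed of characteristic $0$, and $G$ is finite. For a
  finite abelian group $A$ put $\hat A=\Hom(A,\Fx)$ and
  $E=A\oplus\hat A$, with quadratic form $q(a,\lambda)=\lambda(a)$ and
  isometry group $O(E)$. We identify $E$ with the group of simple
  objects of the Drinfeld center $\mathcal Z(\Vect_A)$.
\end{conv*}

\begin{defn}
  A \emph{$G$-extension} of $\Vect_A$ is a faithfully graded fusion
  category $\cC=\bigoplus_{g\in G}\cC_g$ with $\cC_1=\Vect_A$.
  Equivalences of $G$-extensions preserve degrees and are the identity
  on $\cC_1$.
\end{defn}

\begin{theorem}[Etingof, Nikshych, and Ostrik {\cite[\S\S1, 5, 7, 8]{ENO}}]
\label{thm-ENO}
  There is a pointed connected space $\fB$, with $\pi_1=O(E)$,
  $\pi_2=E$, $\pi_3=\Fx$ and no higher homotopy, such that:
  \begin{enumerate}[\normalfont(i)]
  \item Equivalence classes of $G$-extensions of $\Vect_A$ correspond to
    pointed homotopy classes of maps $BG\to\fB$. The induced map
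    $\rho\colon G\to O(E)$ is determined by
    $\rho(g)z\otimes-\cong-\otimes z$ as bimodule endofunctors of
    $\cC_g$, for $z\in E$.
  \item The second Postnikov stage $\fB_2$ is the classifying space of
    the categorical group of braided autoequivalences of
    $\mathcal Z(\Vect_A)$. Denote its $k$-invariant by
    $O_3\in H^3(O(E),E)$. A lift of $\rho$ to $\fB_2$ gives a system of
    tensor products $\cC_g\times\cC_h\to\cC_{gh}$. Changing the lift by
    $\eta\in H^2(G,E)$ multiplies these by $\eta(g,h)$.
  \item The next $k$-invariant $k\in H^4(\fB_2,\Fx)$ pulls back along a
    lift to the class $O_4\in H^4(G,\Fx)$ of its pentagon defect. The
    restriction of $k$ to $K(E,2)$ is the class of the quadratic form
    $q^{\pm1}$.
  \end{enumerate}
\end{theorem}

If $\abs A$ is odd, there is a unique symmetric bicharacter
$\langle\,,\rangle$ on $E$ with $\langle z,z\rangle=q(z)$. We write
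$\langle-\cup-\rangle$ for the associated cup product.

\begin{theorem}\label{thm-odd}
  Let $A$ be any abelian group of odd order.
  \begin{enumerate}[\normalfont(i)]
  \item The identity of $O(E)$ has a unique lift to $\fB_2$, and
    $O_4=1$ for this lift. Thus some $O(E)$-extension of $\Vect_A$
    induces the identity of $O(E)$.
  \item Measured from that lift, every $G$-extension of $\Vect_A$ has
    invariants $\rho\colon G\to O(E)$ and $\eta\in H^2(G,E)$. A pair
    $(\rho,\eta)$ occurs if and only if $\langle\eta\cup\eta\rangle=1$
    in $H^4(G,\Fx)$.
  \item In that case the equivalence classes with invariants
    $(\rho,\eta)$ form a torsor over
    $H^3(G,\Fx)/\langle H^1(G,E)\cup\eta\rangle$.
  \end{enumerate}
\end{theorem}

\begin{cor}\label{cor-index}
  Let $u\colon S\to G$ have any index, and kernel $A$ of odd order. Then
  $L(u)$ carries a fusion category if and only if $A$ is abelian and
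  there are $\rho\colon G\to O(E)$ and $\eta\in H^2(G,E)$ such that
  \begin{enumerate}[\normalfont(a)]
  \item $G_0$ preserves $\hat A$ and acts on $E/\hat A=A$ by the
    conjugation action from $S$;
  \item $\rho(m)\hat A\cap\hat A=0$ for every $m\in M$;
  \item the image of $\eta$ in $H^2(G_0,A)$ is the class of $S$;
  \item $\langle\eta\cup\eta\rangle=1$.
  \end{enumerate}
\end{cor}

\begin{proof}
  A fusion category on $L(u)$ is graded by $\deg$, and each lord spans
  an invertible bimodule category of rank one over the trivial
  component. Hence that component has trivial associator, and
  $\Vect_A\simeq\operatorname{Rep}A$, so $A$ is abelian. It remains to
  compute the fusion rule of an extension $\cC$ with invariants
  $(\rho,\eta)$.

  Left multiplication by $A$ is transitive on the simple objects of
  $\cC_g$. We claim that the stabilizer $B$ equals the image $B'$ of
  $\rho(g)\hat A$ in $A$. For $\mu\in\hat A$, the functor $-\otimes\mu$
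  is the identity as a left module functor. So
  Theorem~\ref{thm-ENO}(i) gives $B'\subseteq B$. If $\lambda\in\hat A$
  is trivial on $B'$, then it is orthogonal to $\rho(g)\hat A$, hence
  lies in it. Then $\lambda\otimes-$, which is the identity functor with
  left module structure $\lambda^{\pm1}$, is isomorphic to the identity
  module functor. This forces $\lambda|_B=1$, and the claim follows.

  Thus $\cC_g$ has $\abs A$ simple objects exactly when $\rho(g)$
  preserves $\hat A$, and has one exactly when
  $\rho(g)\hat A\cap\hat A=0$. Every component has Frobenius-Perron
  dimension $\abs A$, so these objects have dimension $1$ and
  $\abs A^{1/2}$ respectively. If the first case holds on $G_0$ and the
  second on $M$, dimensions force all products involving a lord to be
  those of $L(u)$.

  The simple objects with degree in $G_0$ then form an extension of
  $G_0$ by $A$, with action induced by $\rho$. For $\eta=0$ it is pulled
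  back from an extension by $A$ of the stabilizer of $\hat A$ in $O(E)$.
  That extension splits, since the stabilizer contains the central
  element $-1$ and $\abs A$ is odd. By Theorem~\ref{thm-ENO}(ii), the
  class for general $\eta$ is the image of $\eta$. Now apply
  Theorem~\ref{thm-odd}(ii).
\end{proof}

\begin{theorem}\label{thm-even}
  For $A=\Z_2^7$ the class $O_3\in H^3(O(E),E)$ is nonzero. Thus the
  action of $O(E)=O^+_{14}(2)$ on $E$ does not lift to an action on
  $\mathcal Z(\Vect_A)$ by braided autoequivalences, and no
  $O(E)$-extension of $\Vect_A$ induces it.
\end{theorem}

\section{Proof of Theorem~\ref{thm-two}}

We first compute the low-degree cohomology of $N$, and then turn the
pentagon axiom into a coboundary equation.

For simplicial sets $X,Y$, let $X\star Y$ be the simplicial set in which
an $n$-simplex $\sigma$ consists of a coloring of $0,\dots,n$ by $+$ and
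$-$, a simplex $\sigma_+$ of $X$ on the vertices colored $+$, and a
simplex $\sigma_-$ of $Y$ on the others. One of $\sigma_\pm$ may be empty.

Let $\tilde N$ be the pullback of $EG\to BG$ to $N$. Its simplices are
simplices of $N$ with vertex labels $g_i\in G$ such that
$\deg x_{ij}=g_i^{-1}g_j$. The group $G$ acts freely on $\tilde N$ with
quotient $N$. Color a vertex $+$ if its label is in $G_0$, and $-$
otherwise. An edge is then a serf exactly when its ends have the same
color.

Let $X_+$ and $X_-$ be the nerves of the connected groupoids with object
sets $G_0$ and $M$, whose arrows $g\to g'$ are the elements of
$u^{-1}(g^{-1}g')$. By \eqref{eq-adm},
\[ \tilde N=X_+\star X_-. \]
Moreover $H_1(X_\pm)=A_\pm$, the loop $a$ at $g$ representing
$g\otimes a$.

\begin{lem}\label{lem-join}
  Let $K(Z)$ be the augmented chain complex of a simplicial set $Z$,
  graded by number of vertices. The map
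  \[
  j\colon K(\tilde N)\to K(X_+)\otimes K(X_-),\qquad
  \sigma\mapsto\operatorname{sgn}(\sigma)\,\sigma_+\otimes\sigma_-,
  \]
  where $\operatorname{sgn}(\sigma)$ is the sign of the shuffle putting
  the $+$ vertices first, is a $G$-equivariant quasi-isomorphism. Hence
  $H_nK(\tilde N)=0$ for $n<4$, and $H_4K(\tilde N)=T$ as a $G$-module.
\end{lem}

\begin{proof}
  The shuffle sign makes $j$ a chain map, and makes it commute with
  exchanging colors when the factors are exchanged with the Koszul sign.
  The same formula defines a natural map
  $K(X\star Y)\to K(X)\otimes K(Y)$, which is the identity of $\Z$ in
  degree $0$. In positive degrees both functors are free on the models
  $(\Delta^p,\Delta^q)$, where $p,q\ge-1$ are not both $-1$ and
  $\Delta^{-1}=\emptyset$. Both are exact on these models. For the
  second this is the K\"unneth formula. For the first, prepending the
  least vertex of a nonempty factor is a contraction. By acyclic models,
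  $j$ is a quasi-isomorphism. Since $K(X_\pm)$ has no homology below
  degree $2$ and has $H_2=A_\pm$, the rest follows from the K\"unneth
  formula.
\end{proof}

\begin{lem}\label{lem-solve}
  Fix $c\in Z^4(G,\Fx)$, and consider the solutions $f\in C^3(N,\Fx)$ of
  $\delta f=\deg^*c$. Define $\chi^f$ as in Theorem~\ref{thm-two}.
  \begin{enumerate}[\normalfont(i)]
  \item $\chi^f$ is a pairing, unchanged when $f$ is multiplied by a
    coboundary.
  \item A pairing $\chi$ comes from a solution if and only if
    $\chi_*\Nm(e)=[c]^{\pm1}$, where the sign depends only on
    conventions.
  \item In that case the solutions with pairing $\chi$, modulo
    coboundaries, form a torsor over $H^3(G,\Fx)$.
  \item Fix lords $x_{01}=m$, $x_{12}$, $x_{23}$, and let $\gamma(p,s)$
    be the value of $f$ at $x_{02}=p$, $x_{13}=s$. Then for admissible
    $p,s$ and all $a,b\in A$,
    \[
    \frac{\gamma(ap,bs)\,\gamma(p,s)}{\gamma(ap,s)\,\gamma(p,bs)}
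    =\chi^f_m(a,b)^{-1}.
    \]
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $D$ be the mapping cone of the map of normalized chain complexes
  induced by $\tilde N\to EG$. It is a complex of free $G$-modules, and
  the augmentation of $EG$ makes it quasi-isomorphic to $K(\tilde N)$.
  The $4$-cocycles of $\Hom_G(D,\Fx)$ are the pairs $(c,f)$ with
  $\delta c=1$ and $\delta f=\deg^*c$. By Lemma~\ref{lem-join}, this
  complex has no cohomology below degree $4$, and evaluation on cycles
  identifies its fourth cohomology with $\Hom_G(T,\Fx)$. So there is an
  exact sequence
  \begin{equation}\label{eq-seq}
    1\to H^3(G,\Fx)\to H^3(N,\Fx)\to\Hom_G(T,\Fx)
    \xrightarrow{\ \kappa\ }H^4(G,\Fx),
  \end{equation}
  in which $\kappa$ sends the class of $(c,f)$ to $[c]$.

  If $z$ is a $3$-cycle of $\tilde N$ with zero image in the normalized
  chains of $EG$, then $(c,f)$ takes the value $f(z)$ on the
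  corresponding element of $T$. The simplex with $g_0=1$ and
  $(x_{01},x_{12},x_{23})=(a,m,b)$ is such a cycle: its faces cancel in
  pairs, and its image $(1,1,m,m)$ is degenerate. Under $j$ it
  represents $(1\otimes a)\otimes(m\otimes b)$. So the class of $(c,f)$
  is $\chi^f$, which proves (i).

  The alternating sum of the four simplices in (iv), lifted with
  $g_0=1$, is also such a cycle, since no face contains both the edges
  $02$ and $13$. Its image under $j$ is
  $-([ap]-[p])\otimes([bs]-[s])$, which represents
  $-(1\otimes a)\otimes(m\otimes b)$. This proves (iv). Part (iii) is
  the exactness of \eqref{eq-seq} at its first two groups.

  A pairing $\chi$ comes from a solution exactly when
  $\kappa(\chi)=[c]$. Indeed, if $(c',f')$ represents $\chi$ and
  $c=c'\,\delta\nu$, then $f'\deg^*\nu$ is such a solution. For (ii) it
  remains to compute $\kappa$. By construction $\kappa(\chi)$ is the
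  image under $\chi$ of the class in $H^4(G,T)$ of the morphism
  \begin{equation}\label{eq-k}
    \Z\to K(X_+)\otimes K(X_-)\to T[4]
  \end{equation}
  in the derived category of $G$-modules. Here the first arrow is the
  inclusion of degree $0$, and the second is the unique morphism inducing
  the identity on $H_4$.

  Choose a section $t\colon G_0\to S$ with $t(1)=1$, and represent $e$
  by $t(g)t(h)t(gh)^{-1}$. Define $\alpha_\pm\in C^1(X_\pm,A_\pm)$ by
  sending an arrow $x\colon g\to g'$ to
  $g\otimes t(g^{-1}g')x^{-1}$. This pair of cochains is
  $G$-equivariant, and $\delta\alpha_\pm$ is the pullback of $e_\pm$.
  Let $D_\pm$ be the cone of the map from the chains of $X_\pm$ to
  $C_\pm$. Then $(e_\pm,\alpha_\pm)$ is a chain map
  $D_\pm\to A_\pm[2]$, inducing the identity on $H_2$ up to sign. The
  augmentations of $C_\pm$ give an equivariant quasi-isomorphism
  $D_+\otimes D_-\to K(X_+)\otimes K(X_-)$ extending
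  $C_+\otimes C_-\to\Z$. So, up to sign, \eqref{eq-k} is the composite
  \[ C_+\otimes C_-\to D_+\otimes D_-\to T[4]. \]
  This composite is $e_+\otimes e_-$, which defines $\Nm(e)$.
\end{proof}

\begin{lem}\label{lem-linear}
  A function $f\colon N_3\to\F$ is a fusion system if and only if
  $\abs A\neq0$ in $\F$, $f\in C^3(N,\Fx)$,
  \begin{equation}\label{eq-cob}
    \delta f=\deg^*\abs A^{-\eps^4},
  \end{equation}
  and $\chi^f$ is nondegenerate.
\end{lem}

\begin{proof}
  Call a simplex \emph{alternating} if all the edges $x_{i,i+1}$ are
  lords. Equation \eqref{eq-cob} says that $\delta f$ is $\abs A^{-1}$
  on alternating $4$-simplices and $1$ on the others.

  In a nonalternating $3$-simplex, each of the edges $02$ and $13$ is a
  lord or lies in a monochrome triangle, so it is determined by
  $x_{01},x_{12},x_{23},x_{03}$. The recoupling matrix is then
  $1\times1$. The remaining nonempty recoupling matrices are the
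  $\abs A\times\abs A$ matrices $\gamma$ of Lemma~\ref{lem-solve}(iv).

  Both sides of a pentagon equation vanish unless the triangles $012$,
  $023$, $034$, $014$, $124$, $234$ are admissible. Suppose they are.
  Then the degrees of the nine given edges come from vertex labels
  $g_i$. So the vertices are colored, and apart from the degree of
  $x_{13}$, only monochrome triangles impose conditions. We claim that
  for a nonalternating coloring exactly one $x_{13}$ completes the
  labels to a simplex of $N$.

  If $024$ is monochrome, then $1$ or $3$ has the same color, and the
  other faces of $0124$ or $0234$ make $024$ admissible. If $1$ and $3$
  have different colors, then $x_{13}$ is the lord $g_1^{-1}g_3$. If
  they have the same color, so does at least one of $0,2,4$. These
  vertices, when they have that color, require respectively
  \[
  x_{13}=x_{01}^{-1}x_{03},\qquad x_{13}=x_{12}x_{23},\qquad
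  x_{13}=x_{14}x_{34}^{-1}.
  \]
  The first two agree by $012$ and $023$, the last two by $124$ and
  $234$, and the outer two by $014$ and $034$. This proves the claim.
  The nonalternating pentagon equations therefore say that
  \begin{equation}\label{eq-mono}
    f_{0124}f_{0234}=f_{1234}f_{0134}f_{0123}
  \end{equation}
  on every nonalternating $4$-simplex.

  \emph{Suppose $f$ is a fusion system.} Given an alternating
  $n$-simplex $\sigma$ of $\tilde N$ and an arrow of $X_\pm$ leaving its
  vertex $i$, insert the target of the arrow as a new vertex directly
  after $i$. This determines an $(n+1)$-simplex $\tau$ with
  $d_{i+1}\tau=\sigma$. The face $d_i\tau$ is alternating, and we call
  it a \emph{move} of $\sigma$. The simplex $\tau$ and all its other
  faces are nonalternating.

  Any two alternating $n$-simplices of $N$ are joined by moves. To see
  this, lift both with $g_0\in G_0$. Each is then a pair of functors
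  from fixed ordered sets to connected groupoids. The two pairs are
  naturally isomorphic, and we may apply the components of an
  isomorphism one at a time.

  By invertibility, $f$ is nonzero on all nonalternating $3$-simplices
  and on some alternating one. Equation \eqref{eq-mono} for $\tau$ shows
  that moves preserve nonvanishing. So $f\in C^3(N,\Fx)$, and
  $\delta f=1$ on nonalternating $4$-simplices. For $n=4$, the identity
  $\delta\delta f(\tau)=1$ now shows that moves preserve $\delta f$.
  Hence $\delta f$ takes a single value $v$ on alternating
  $4$-simplices. The pentagon equation at such a simplex has $\abs A$
  terms on the right, and dividing by its left side gives
  $1=\abs A\,v$. This proves \eqref{eq-cob}. By
  Lemma~\ref{lem-solve}(iv), the invertible matrix $\gamma$ is obtained
  from $(\chi^f_m(a,b)^{-1})_{a,b}$ by scaling rows and columns. So
  $\chi^f$ is nondegenerate.

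  \emph{Conversely, suppose $f$ satisfies the stated conditions.}
  Lemma~\ref{lem-solve}(iv) and orthogonality of characters give
  \begin{equation}\label{eq-orth}
    \sum_s\frac{\gamma(p,s)}{\gamma(p',s)}=\abs A\,\delta_{p,p'}.
  \end{equation}
  So $\gamma$ is invertible, and its inverse is the transpose of the
  matrix with entries $1/(\abs A\gamma(p,s))$.

  Equation \eqref{eq-cob} gives the nonalternating pentagon equations,
  and the alternating ones in which $024$ is admissible. In the
  remaining case the left side is $0$. Put $p=x_{02}$ and
  $p'=x_{04}x_{24}^{-1}\neq p$. Replacing $p$ by $p'$ gives a simplex of
  $N$ for every $x_{13}=s$ of the correct degree, without changing
  $f_{1234}$ or $f_{0134}$. By \eqref{eq-cob}, the product
  $f_{1234}f_{0134}\gamma(p',s)$ is independent of $s$. The right side
  is therefore a multiple of the sum \eqref{eq-orth}, which is $0$.

  Finally consider the $4$-simplex with $x_{01}=x_{23}=x_{03}=r$,
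  $x_{12}=x_{34}=x_{14}=\bar r$, and all other labels $1$. Its faces
  other than $\sigma_r$ and $\sigma_{\bar r}$ are degenerate. So
  $f(\sigma_r)f(\sigma_{\bar r})$ is $1$ for a serf $r$ and
  $\abs A^{-1}$ for a lord. By the formula for $\gamma^{-1}$, this is
  rigidity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
  Combine Lemma~\ref{lem-linear} with Lemma~\ref{lem-solve} for
  $c=\abs A^{-\eps^4}$. Since $[c]$ is its own inverse, the sign in
  Lemma~\ref{lem-solve}(ii) does not matter.
\end{proof}

\section{Proof of Theorem~\ref{thm-odd}}\label{sec-odd}

Let $\abs A$ be odd. If a central element of a group $H$ acts on $E$ as
$-1$, then it acts on $H^*(H,E)$ both trivially and as $-1$, so
$H^*(H,E)=0$. In particular $O_3=0$, and the identity of $O(E)$ has a
unique lift to $\fB_2$. Let $o(E)\in H^4(O(E),\Fx)$ be the class $O_4$ of
this lift. For a finite group $H$ acting on $E$ by isometries, let
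$o_H(E)$ be the pullback of $o(E)$. Uniqueness of lifts gives the
following criterion.
\begin{itemize}
\item[$(*)$] If a central element of $H$ acts as $-1$, then $o_H(E)=1$ if
  and only if some $H$-extension of $\Vect_A$ induces the action.
\end{itemize}

A \emph{metric group} is a finite abelian group with a nondegenerate
quadratic form. In this section all metric groups have odd order. The
class $o(E)$ depends only on the metric group $E$, since $E$ determines
$A$ up to isomorphism and inner automorphisms of $O(E)$ act trivially on
cohomology. Also
\begin{equation}\label{eq-mult}
  o_H(E\perp E')=o_H(E)\,o_H(E').
\end{equation}
It suffices to check this for $H=O(E)\times O(E')$. There the Deligne
product of the two lifts is the unique lift, and pentagon defects
multiply.

For any metric group $V$, let $\bar V$ be $V$ with the inverse form. The
diagonal and antidiagonal are complementary Lagrangian subgroups of
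$V\perp\bar V$, so $V\perp\bar V\cong V\oplus\hat V$. If $H$ acts on $V$,
let it act trivially on $\bar V$ and put $o_H(V)=o_H(V\perp\bar V)$. By
\eqref{eq-mult} this extends the previous definition, and
\eqref{eq-mult} holds for all metric groups. Write
$o(V)=o_{O(V)}(V)$.

The next lemma uses the classical sum-of-squares trick; compare
\cite[\S4]{LR}.

\begin{lem}\label{lem-four}
  $o(V)^4=1$.
\end{lem}

\begin{proof}
  Since $\abs V$ is odd, there are integers $r,s$ with
  $r^2+s^2\equiv-1\pmod{\abs V}$. The subgroups
  \[
  \Lambda_\pm=\{(x,\ y,\ \pm(rx+sy),\ \pm(sx-ry))\mid x,y\in V\}
  \]
  are complementary Lagrangians of $V^4$, invariant under the diagonal
  action of $H=O(V)$. So $V^4\cong\Lambda_+\oplus\hat\Lambda_+$
  equivariantly, and the $H$-extension $\Vect_{\Lambda_+\rtimes H}$
  induces this action. Apply $(*)$ and \eqref{eq-mult}.
\end{proof}

\begin{lem}\label{lem-two}
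  $o(V)=1$.
\end{lem}

\begin{proof}
  We induct on $\abs V$. By Lemma~\ref{lem-four} and transfer, it
  suffices to show that $o_P(V)=1$ for every $2$-subgroup $P$ of $O(V)$.
  For this we induct on $\abs P$.

  If $V$ is the orthogonal sum of two nonzero $P$-invariant subgroups,
  then \eqref{eq-mult} applies. Assume it is not. Since the eigenspaces
  of an involution decompose $V$ orthogonally, $P$ has no central
  involution other than $-1$.

  \emph{Suppose $P$ has a normal subgroup isomorphic to $\Z_2^2$.} This
  subgroup meets the center, so it is $\{\pm1,\pm t\}$. The two
  eigenspaces of $t$ are nonzero and are permuted by $P$, nontrivially
  by our assumption. So $V=U\perp U$ and $P\subseteq O(U)\wr\Z_2$. Let
  $H=O(U)\times O(\bar U)$. By induction and \eqref{eq-mult},
  $o_H(U\perp\bar U)=1$, so by $(*)$ some $H$-extension $\cC$ of
  $\Vect_U$ induces the action on $U\perp\bar U$.

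  Form the crossed product $(\cC\boxtimes\cC)\rtimes\Z_2$, with $\Z_2$
  exchanging the factors; compare the permutation extensions of
  \cite{GJ}. It is an $(H\wr\Z_2)$-extension of $\Vect_{U\times U}$
  inducing the natural action on $(U\perp\bar U)^2$. By $(*)$,
  restriction to $P$, and \eqref{eq-mult},
  \[ 1=o_P(V)\,o_P(\bar U\perp\bar U). \]
  Here $P$ acts on $\bar U\perp\bar U$ through $\Z_2$. As
  $H^4(\Z_2,\Fx)=1$, we get $o_P(V)=1$.

  \emph{Suppose $P$ has no such subgroup.} Then every abelian normal
  subgroup of $P$ is cyclic. By \cite[Theorem~5.4.10]{Go}, $P$ is
  cyclic, generalized quaternion, dihedral, or semidihedral. Identify
  $H^4(P,\Fx)$ with $H^5(P,\Z)$. In the first two cases this group is
  zero. In the last two, $P$ has a cyclic subgroup of index $2$, so by
  transfer $H^5(P,\Z)$ is killed by $2$ and embeds in $H^5(P,\Z_2)$. The
  mod $2$ cohomology rings are respectively
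  \[
  \Z_2[x,y,w]/(xy)\qquad\text{and}\qquad
  \Z_2[x,y,z,w]/(xy,\ x^3,\ xz,\ z^2+y^2w),
  \]
  with $x,y$ of degree $1$ \cite{AM,EP}. In both rings the ideals $(x)$
  and $(y)$ intersect trivially. By the Gysin sequence, these ideals are
  the kernels of restriction to $\ker x$ and $\ker y$. By induction
  $o_P(V)$ is trivial on both subgroups, so it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-odd}]
  Lemma~\ref{lem-two} proves (i). The unique lift is a section of the
  fibration $\fB_2\to BO(E)$ with fiber $K(E,2)$. Let
  $\iota\in H^2(\fB_2,E)$ be the fundamental class vanishing on this
  section. Lifts of $\rho$ correspond to classes $\eta\in H^2(G,E)$ by
  pulling back $\iota$.

  The groups $H^n(K(E,2),\Fx)$ for $n=1,2,3$ are $0,\hat E,0$, and
  $H^*(O(E),\hat E)=0$. By the Serre spectral sequence, a class in
  $H^4(\fB_2,\Fx)$ is determined by its restrictions to the fiber and
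  the section. For $k$ these are $q^{\pm1}$ and $o(E)=1$. Hence
  $k=\langle\iota\cup\iota\rangle^{\pm1}$, which proves (ii).

  The lifts to $\fB$ of a fixed map $BG\to\fB_2$, if any, form a torsor
  over $H^3(G,\Fx)$. To obtain homotopy classes we divide by the
  self-homotopies of that map over $BO(E)$, which form $H^1(G,E)$. The
  self-homotopy $x$ pulls $\iota$ back to $\eta+\theta\times x$ on
  $S^1\times BG$, where $\theta$ generates $H^1(S^1,\Z)$. It acts by the
  coefficient of $\theta$ in the pullback of $k$, namely
  $\langle x\cup\eta\rangle^{\pm2}$. Since $H^1(G,E)$ has odd order,
  (iii) follows.
\end{proof}

\section{Proof of Theorem~\ref{thm-even}}\label{sec-even}

Let $W=\Z_2^6$. Choose a bicharacter $\beta\colon W\times W\to\{\pm1\}$
such that $\omega(v,w)=\beta(v,w)/\beta(w,v)$ is nondegenerate. Use
$\omega$ to identify $W$ with $\hat W$, and let $\Sp=\Sp_6(2)$ be its
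isometry group. For $g\in\Sp$ the cocycle $g\beta/\beta$ is symmetric, so
it equals $\delta p_g$ for some $p_g\in C^1(W,\Fx)$, with $p_1=1$. Then
\[ c(g,h)=p_g\cdot gp_h\cdot p_{gh}^{-1}\in\hat W \]
is a cocycle for the extension $1\to W\to\Cl\to\Sp\to1$, where $\Cl$ is
the group of automorphisms of the Heisenberg group $\Fx\times_\beta W$
fixing its center. This is the projective Clifford group of three qubits.
We use the theorem that this extension does not split, due to Griess
\cite{Gr}; see also \cite[Theorem~1.1]{Ga}.

Let $A=Z\oplus W$ with $Z=\Z_2$, and pull $\beta,\omega,p_g$ back to
$A$. Put $W^*=\Hom(W,Z)$. The group $H=W^*\rtimes\Sp$ acts on $A$ by
\[ (\lambda,g)(z,w)=(z+\lambda(gw),\ gw), \]
and preserves $\omega$. It is perfect, since $\Sp$ is perfect and $W^*$
is a nontrivial irreducible module. We inflate $p$ and $c$ to $H$.

\begin{lem}\label{lem-nolift}
  The class $[c]\in H^2(H,W)$ is not in the image of $H^2(H,A)$.
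\end{lem}

\begin{proof}
  Otherwise there is an extension $\tilde H$ of $H$ by $A$ such that
  $\tilde H/Z\cong H\times_{\Sp}\Cl$ as extensions of $H$ by $W$. Let
  $R$ be the kernel of $\tilde H\to\Cl$. It is a central extension of
  $W^*$ by $Z$, and squaring in $R$ is an $\Sp$-invariant quadratic form
  on $W^*$. This form vanishes at some nonzero vector, and $\Sp$ is
  transitive on nonzero vectors. So the form is zero and $R$ is
  elementary abelian.

  The complements to $Z$ in $R$ thus form a torsor over
  $\Hom(W^*,Z)=W$, and $\Cl=\tilde H/R$ permutes them by conjugation. If
  $r\in R$ lies over $\lambda\in W^*$ and $a\in A$ lies over $w\in W$,
  then $[r,a]=\lambda(w)$. So $W\subset\Cl$ acts freely and transitively
  on the complements. The stabilizer of one of them splits
  $\Cl\to\Sp$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-even}]
  A tensor autoequivalence of $\Vect_A$ is given by an element of
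  $Z^2(A,\Fx)\rtimes\Aut(A)$, and monoidal isomorphisms are given by
  $1$-cochains on $A$. The monoidal automorphisms of the identity form
  $\hat A$. Let $\Gamma=H\times\Z$, and assign to $(h,n)\in\Gamma$ the
  autoequivalence $(\beta^n,h)$.

  The composite of the autoequivalences assigned to $(h_1,n_1)$ and
  $(h_2,n_2)$ differs from the one assigned to their product by
  $(h_1\beta/\beta)^{n_2}=\delta(p_{h_1}^{n_2})$. So the assignment is a
  homomorphism on isomorphism classes. The obstruction to making it an
  action is the class in $H^3(\Gamma,\hat A)$ of
  \[
  \frac{(h_1p_{h_2})^{n_3}\ p_{h_1}^{n_2+n_3}}
       {p_{h_1h_2}^{n_3}\ p_{h_1}^{n_2}}=c(h_1,h_2)^{n_3}.
  \]
  This class is $i_*[c]\times\theta$, where $i\colon W=\hat W\to\hat A$
  is the inclusion and $\theta$ generates $H^1(\Z,\Z)$.

  Tensor autoequivalences and their monoidal isomorphisms induce braided
  autoequivalences of the center and isomorphisms between them. On
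  automorphisms of the identity this map is the inclusion
  $\hat A\subset E$. Under the resulting homomorphism $\Gamma\to O(E)$,
  the group $H$ preserves both $A$ and $\hat A$, while $1\in\Z$ acts by
  \[ (a,\lambda)\mapsto(a,\ \lambda\,\omega(a,-)). \]
  By Theorem~\ref{thm-ENO}(ii), the pullback of $O_3$ to $\Gamma$ is the
  image of $i_*[c]\times\theta$ in $H^3(\Gamma,E)$.

  Suppose this image is zero. Then $i_*[c]\times\theta$ is the image of
  some $y\in H^2(\Gamma,A)$ under the connecting map of
  $0\to\hat A\to E\to A\to0$. Write $\pi\colon A\to W$ for the
  projection, so that $\omega(a,-)=i\pi(a)$. By the formula for the
  action, the connecting map is $y\mapsto\theta\cup i_*\pi_*y$. The
  K\"unneth formula gives $y=y_2+y_1\times\theta$ with
  $y_n\in H^n(H,A)$. Since $\theta^2=0$, it follows that
  \[ i_*[c]=i_*\pi_*y_2\quad\text{in }H^2(H,\hat A). \]
  The cokernel of $i$ is the trivial module $\Z_2$, and
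  $H^1(H,\Z_2)=0$ because $H$ is perfect. So $i_*$ is injective on
  $H^2$, and $[c]=\pi_*y_2$. This contradicts Lemma~\ref{lem-nolift}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A. Adem and R. J. Milgram, \emph{Cohomology of finite
  groups}, 2nd ed., Springer, 2004.

\bibitem{BCH} F. Benini, C. C\'ordova, and P.-S. Hsin, \emph{On 2-group
  global symmetries and their anomalies}, arXiv:1803.09336.

\bibitem{CGPW} S. X. Cui, C. Galindo, J. Y. Plavnik, and Z. Wang,
  \emph{On gauging symmetry of modular categories}, arXiv:1510.03475.

\bibitem{EG} P. Etingof and C. Galindo, \emph{Reflection fusion
  categories}, arXiv:1803.05568.

\bibitem{ENO} P. Etingof, D. Nikshych, and V. Ostrik, \emph{Fusion
  categories and homotopy theory}, with an appendix by E. Meir, Quantum
  Topol. 1 (2010), 209--273.

\bibitem{Ev} L. Evens, \emph{The cohomology of groups}, Oxford University
  Press, 1991.

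\bibitem{EP} L. Evens and S. Priddy, \emph{The cohomology of the
  semi-dihedral group}, Contemp. Math. 37 (1985), 61--72.

\bibitem{FM} W. Fulton and R. MacPherson, \emph{Characteristic classes of
  direct image bundles for covering maps}, Ann. of Math. 125 (1987),
  1--92.

\bibitem{Ga} C. Galindo, \emph{Splitting of Clifford groups associated to
  finite abelian groups}, arXiv:2603.24743.

\bibitem{GLM} C. Galindo, S. Lentner, and S. M\"oller, \emph{Modular
  $\Z_2$-crossed Tambara-Yamagami-like categories for even groups},
  arXiv:2411.12251.

\bibitem{GJ} T. Gannon and C. Jones, \emph{Vanishing of categorical
  obstructions for permutation orbifolds}, arXiv:1804.08343.

\bibitem{Go} D. Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, 1980.

\bibitem{Gr} R. L. Griess, Jr., \emph{Automorphisms of extra special
  groups and nonvanishing degree 2 cohomology}, Pacific J. Math. 48
  (1973), 403--422.

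\bibitem{JL} D. Jordan and E. Larson, \emph{On the classification of
  certain fusion categories}, J. Noncommut. Geom. 3 (2009), 481--499.

\bibitem{LT} Y. Lee and Y. Tachikawa, \emph{A study of time reversal
  symmetry of abelian anyons}, arXiv:1805.02738.

\bibitem{LR} E. Li and Y. Ruan, \emph{Generalized property F for weakly
  group-theoretical modular fusion categories}, arXiv:2610.05177.

\bibitem{L} J. Liptrap, \emph{Generalized Tambara-Yamagami categories},
  arXiv:1002.3166.

\bibitem{Or} I. Orii, \emph{Vanishing of the $H^3$ obstruction for
  time-reversal symmetry in (2+1)D abelian bosonic TQFTs},
  arXiv:2509.07368.

\bibitem{TY} D. Tambara and S. Yamagami, \emph{Tensor categories with
  fusion rules of self-duality for finite abelian groups}, J. Algebra 209
  (1998), 692--707.

\bibitem{U} B. Uribe, \emph{On the classification of pointed fusion
  categories up to weak Morita equivalence}, arXiv:1511.05522.

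\bibitem{VV} L. Vainerman and J.-M. Vallin, \emph{On $\Z/2\Z$-extensions
  of pointed fusion categories}, arXiv:1210.1732.

\bibitem{Y} S. Yamagami, \emph{Polygonal presentations of semisimple
  tensor categories}, J. Math. Soc. Japan 54 (2002), 61--88.

\end{thebibliography}
\end{document}
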